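\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{main-result}{Main Result}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hOPT}{\widehat{\mathrm{OPT}}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Price of Anarchy Bounds for Mechanisms\\ with Risk-Averse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesselheim and Kodric showed that a smooth mechanism loses at most a factor of $2$ in its price of anarchy when agents are risk averse, provided that the smoothness deviations never lead to negative utility. We remove this hypothesis for valuation classes that are closed under scaling, and we determine the exact worst case. If the slope of the utilities in money is at most $C$, every $(\lambda,\mu)$-smooth mechanism has price of anarchy at most $(2-1/C)\max\{1,\kappa\mu\}/\lambda$. Here $\kappa\in[1,C]$ is an explicit function of $C$ and of how much a deviation can overpay. The bound is tight for all values of the parameters. We also give tight bounds for the standard auction formats. The first-price auction has price of anarchy exactly $2$ for concave utilities, down from $2e/(e-1)$. All-pay auctions have price of anarchy $(2+o(1))\,C/\ln C$, both for a single item and for many items with subadditive valuations. The previous lower and upper bounds were of order $\log C$ and $C$.
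\end{abstract}

\section{Introduction}
Auctions used in practice are rarely truthful, and their quality is commonly measured by the \emph{price of anarchy}, the ratio between the optimal welfare and the welfare of the worst equilibrium. Many bounds on this ratio come from \emph{smoothness}~\cite{Rou09,ST13}. One exhibits a deviation for each agent such that the utilities of these deviations add up to at least $\lambda$ times the optimum minus $\mu$ times the revenue. For risk-neutral agents, the price of anarchy is then at most $\max\{1,\mu\}/\lambda$.

A risk-averse agent may refuse a deviation that is profitable on average. Kesselheim and Kodric~\cite{KK18} introduced a model of normalized risk-averse utilities and proved the bound $2\max\{1,\mu\}/\lambda$ whenever the deviations never charge an agent more than the value she receives. They also showed that the all-pay auction, which violates this condition, has unbounded price of anarchy. Their theorem does not apply once a deviation can make even a small loss, and its bound does not improve when agents are only slightly risk averse. This leads to the question: \emph{Exactly how much welfare does smoothness guarantee for a given degree of risk aversion?}

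\subsection{Our Contribution}
We work in the model of~\cite{KK18} and use two parameters from $[1,\infty]$. Utilities have \emph{slope} at most $C$ if one unit of money never costs more than $C$ units of utility. Deviations have \emph{exposure} at most $\rho$ if they never pay more than $\rho$ times the value received. An infinite parameter imposes no condition. Unless both are infinite, define $\kappa$ by
\begin{equation}\label{eq:kappa}
1-\frac1\kappa=\Big(1-\frac1C\Big)\Big(1-\frac1\rho\Big).
\end{equation}

\begin{main-result}
Every $(\lambda,\mu)$-smooth mechanism with exposure at most $\rho$, on valuations closed under division by $\kappa$, has price of anarchy at most
\[
\Big(2-\frac1C\Big)\cdot\frac{\max\{1,\kappa\mu\}}{\lambda}
\]
for utilities of slope at most $C$. This is best possible for all $0<\lambda\le1$, $\mu\ge0$, $C$ and $\rho$.
\end{main-result}

For $C=1$ this is the bound of~\cite{ST13}. For $\rho=1$ we have $\kappa=1$, so the closure condition is void. We then recover the main theorem of~\cite{KK18} at $C=\infty$ and improve it for every finite $C$. For $\rho=\infty$ we have $\kappa=C$, and nothing at all is assumed about the deviations. The closure condition holds for the usual valuation classes, and it cannot be dropped when $\kappa>1$. We also obtain the exact worst case for each individual concave shape of the utility function.

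In particular, the factor $2$ of~\cite{KK18} cannot be improved from the smoothness parameters alone. For specific mechanisms, one can do better by adapting the deviation to the utility function.

\begin{main-result}
With concave utilities, the first-price auction has price of anarchy exactly $2$. The same holds for simultaneous first-price auctions with XOS valuations if the shape of each agent's utility is the same for all bundles. With subadditive valuations and slope at most $C$, the price of anarchy is exactly $4-2/C$.
\end{main-result}

In the first two cases, the bound from~\cite{KK18} is $2e/(e-1)\approx3.16$. In the third case, the upper bound follows from an argument of Feldman et al.~\cite{FFGL13}, and our contribution is the matching example.

For the single-item all-pay auction, \cite{KK18} gives the upper bound $4(C+1)$ and a three-agent example whose ratio is logarithmic in the slope of the agent who stays out. We close this exponential gap, including the leading constant.

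\begin{main-result}
For slope at most $C$, simultaneous all-pay auctions with subadditive valuations have Bayesian price of anarchy $(2+o(1))\,C/\ln C$ as $C\to\infty$. The lower bound needs only one item and two agents.
\end{main-result}

The upper bound combines two deviations. The first bids a quantile of the competing bids on each item. The second is used only to bound the value of the items that the first one loses. Finally, Section~\ref{sec:unnormalized} gives a version of Main Result~1 for expected-utility agents without any normalization.

\subsection{Related Work}
The closest work is~\cite{KK18}, whose model and extension theorem we use. Zhuang, Wang and Wang~\cite{ZWW23} study single-item first-price auctions with risk-averse bidders in a different model. They obtain efficiency $1/2$ if the seller is also risk averse, and show that it can be arbitrarily bad if the seller is risk neutral. Our seller is risk neutral and our utilities are normalized, so the results are incomparable.

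Applying smoothness to modified valuations goes back to Syrgkanis and Tardos~\cite{ST13}, who cap valuations at budgets; see~\cite{KST26} for recent tight bounds with budgets. Babaioff et al.~\cite{BCHIL21} show that scaling down one's valuation is a best response in truthful mechanisms when the cost of expected payments is convex. We use scaling to hedge against random losses.

For risk-neutral subadditive bidders, Feldman et al.~\cite{FFGL13} prove that simultaneous first-price auctions have price of anarchy at most $2$. Christodoulou et al.~\cite{CKST16} prove tightness and extend the result to all-pay auctions. We use the sampling deviation of~\cite{FFGL13} and a pruning step from~\cite{BR11,FFGL13}. Complete-information all-pay auctions with risk-averse bidders are analyzed in~\cite{HS87,COS17}. The capped utilities in our examples are normalized versions of the capacitated utilities of~\cite{FHH13}.

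\section{Preliminaries}
\subsection{Setting}
The type $\theta_i$ of player $i$ consists of a valuation $v_i\in\mathcal V_i$, which assigns a non-negative value to each outcome $x$, and a utility function $u_i(x,p)$ of the outcome and her payment $p\ge0$. Her quasilinear utility is $\hat u_i(x,p)=v_i(x)-p$. A mechanism maps an action profile $\mathbf a$ to an outcome $X(\mathbf a)$ and payments $p_i(\mathbf a)\ge0$, with revenue $R(\mathbf a)=\sum_ip_i(\mathbf a)$. We write $u_i(\mathbf a)$ for the resulting utility, in expectation if actions are randomized. Every player has an action that is never charged.

Social welfare is $\sum_i(u_i(x,p_i)+p_i)$, and $\OPT$ is its supremum over outcomes and payments. We write $\hOPT=\max_x\sum_iv_i(x)$.

\subsection{Solution Concepts}
With complete information, we consider distributions over action profiles. In a \emph{coarse correlated equilibrium} (CCE), no player gains by switching to a fixed action. In a \emph{correlated equilibrium} (CE), this remains true if the new action may depend on her recommended one. With incomplete information, types are drawn independently. In a \emph{Bayes-Nash equilibrium} (BNE), every type plays a best response to the others' strategies.

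Given an equilibrium, let $U$, $R$ and $V$ be the expected total utility, revenue and sum of values, and let $\SW=U+R$. All are assumed finite. Every type has non-negative expected utility, since she can avoid paying. The price of anarchy is the supremum of $\E[\OPT]/\SW$ over instances and equilibria. We also consider the \emph{value ratio} $\E[\hOPT]/V$.

\section{Measuring Risk Aversion}
Following~\cite{KK18}, a utility function is \emph{normalized} if for every outcome $x$:
\begin{enumerate}
\item $u(x,p)$ is non-increasing in $p$;
\item $u(x,0)=v(x)$ and $u(x,v(x))=0$;
\item $u(x,p)\ge v(x)-p$ for $p\le v(x)$, and $u(x,p)\le v(x)-p$ for $p>v(x)$.
\end{enumerate}
All utilities are normalized except in Section~\ref{sec:unnormalized}. A utility has \emph{slope at most $C$} if it is $C$-Lipschitz in $p$. For finite $C$, this implies
\begin{equation}\label{eq:slope}
u(x,p)\ge\min\{v(x)-p,\;C(v(x)-p)\}\ge v(x)-Cp.
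\end{equation}

An \emph{attitude} is a concave non-increasing function $\phi\colon[0,\infty)\to\mathbb R$ with $\phi(0)=1$ and $\phi(1)=0$. A player has attitude $\phi$ if $u(x,p)=v(x)\,\phi(p/v(x))$ whenever $v(x)>0$. If a single item is sold, every utility that is concave in $p$ has an attitude. The \emph{capped utility of slope $L\ge1$} is $u(x,p)=\min\{v(x),L(v(x)-p)\}$. Its attitude is $\min\{1,L(1-s)\}$.

For an attitude $\phi$ and a finite $\rho\ge1$, let $z\in[1,\rho]$ be the unique solution of $\phi(z)=1-\rho$. It exists because $\phi(1)=0\ge1-\rho\ge\phi(\rho)$. Put
\[
\sigma(\phi)=\max_{s\ge0}\,(\phi(s)+s)\in[1,2),\qquad \kappa(\phi,\rho)=\rho/z .
\]
For the capped utility of slope $C$ we get $z=1+(\rho-1)/C$. So in this case $\kappa(\phi,\rho)$ is the number in~\eqref{eq:kappa}, and $\sigma(\phi)=2-1/C$.

Call a pair $\sigma,\kappa\in[1,\infty)$ \emph{valid} for a utility function and exposure $\rho$ if
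\begin{align}
u(x,p)+p&\le\sigma\, v(x)&&\text{for all $x$ and $p$,}\label{eq:sigma}\\
u(x,p)&\ge v(x)-\kappa p&&\text{whenever $\kappa p\le\rho\, v(x)$.}\label{eq:minorant}
\end{align}
For $\rho=\infty$, we require~\eqref{eq:minorant} for all $x$ and $p$.

\begin{lemma}\label{lem:valid}
(a) For slope at most $C$, the number $\sigma=2-1/C$ satisfies~\eqref{eq:sigma}, and $\kappa$ from~\eqref{eq:kappa} satisfies~\eqref{eq:minorant}. (b) For attitude $\phi$ and finite $\rho$, the pair $\sigma(\phi),\kappa(\phi,\rho)$ is valid.
\end{lemma}
\begin{proof}
Write $v=v(x)$ and $u=u(x,p)$.

(a) If $p>v$, then $u+p\le v$. If $p\le v$, then $u\le v$ and $u/C+p\le v$, so $u+p\le(1-1/C)v+v$. This proves~\eqref{eq:sigma}.

For $p\le v$, inequality~\eqref{eq:minorant} follows from $u\ge v-p$. If $C=\infty$, then $\kappa=\rho$ and no other case arises. So let $C<\infty$ and $p>v$. Since $u\ge C(v-p)$, it suffices to show $(C-\kappa)p\le(C-1)v$. For $\rho=\infty$ the left side is zero. Otherwise $\kappa=C\rho/(C+\rho-1)\le C$, and $(C-\kappa)p\le(C-\kappa)\rho v/\kappa=(C-1)v$.

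(b) For $v=0$, both claims follow from normalization. For $v>0$, \eqref{eq:sigma} is the definition of $\sigma(\phi)$. The condition in~\eqref{eq:minorant} says $p/v\le z$. On $[0,z]$, the concave function $\phi$ lies above its chord $1-\kappa s$.
\end{proof}

Summing~\eqref{eq:sigma} over the players gives
\begin{equation}\label{eq:compare}
\OPT\le\sigma\,\hOPT\qquad\text{and}\qquad\SW\le\sigma V .
\end{equation}

\section{Smoothness with Bounded Exposure}
\begin{definition}
A mechanism is \emph{$(\lambda,\mu)$-smooth}~\cite{ST13} if for every valuation profile $\mathbf v$ there are randomized actions $a_i^*(\mathbf v,a_i)$ such that, for all $\mathbf a$,
\[
\sum_i\hat u_i(a_i^*(\mathbf v,a_i),\mathbf a_{-i})\ge\lambda\,\hOPT(\mathbf v)-\mu R(\mathbf a).
\]
It has \emph{exposure at most $\rho<\infty$} if, in addition, $p_i(a_i',\mathbf a_{-i})\le\rho\, v_i(X(a_i',\mathbf a_{-i}))$ for every $a_i'$ in the support of $a_i^*(\mathbf v,a_i)$ and every $\mathbf a_{-i}$. Every smooth mechanism has exposure at most $\infty$.
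\end{definition}

The hypothesis of~\cite{KK18} is exposure $1$. We use the following known extension theorem, whose proof is recalled in Appendix~\ref{app:extension}.

\begin{theorem}[\cite{ST13,KK18}]\label{thm:extension}
Let $B$ be a non-negative function of the type profile. Suppose that for every $\boldsymbol\theta$ there are randomized actions $a_i^*(\boldsymbol\theta,a_i)$ with $\sum_iu_i(a_i^*,\mathbf a_{-i})\ge\lambda B(\boldsymbol\theta)-\mu R(\mathbf a)$ for all $\mathbf a$. Then every CE and BNE satisfies $U+\mu R\ge\lambda\E[B]$, and hence $\SW\ge\lambda\E[B]/\max\{1,\mu\}$. If the deviations do not depend on $a_i$, so does every CCE.
\end{theorem}

\section{Smoothness Transfers Without Non-Negativity (Main Result 1)}
Main Result~1 is the following theorem together with Lemma~\ref{lem:valid}(a) and the matching examples of Theorem~\ref{thm:tight}.

\begin{theorem}\label{thm:transfer}
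Consider a $(\lambda,\mu)$-smooth mechanism with exposure at most $\rho$. Let $\sigma,\kappa$ be valid for all types, and suppose $v_i/\kappa\in\mathcal V_i$ whenever $v_i\in\mathcal V_i$. Then the price of anarchy and the value ratio of CE and BNE are at most $\sigma\max\{1,\kappa\mu\}/\lambda$. The same holds for CCE if the deviations do not depend on $a_i$.
\end{theorem}

By Theorem~\ref{thm:extension} with $B=\hOPT$ and by~\eqref{eq:compare}, we only need the next lemma. Each player deviates as a risk-neutral player with a smaller valuation would.

\begin{lemma}\label{lem:scale}
The actions $a_i^*=a_i^*(\mathbf v/\kappa,a_i)$ satisfy $\sum_iu_i(a_i^*,\mathbf a_{-i})\ge\lambda\,\hOPT(\mathbf v)-\kappa\mu R(\mathbf a)$ for all $\mathbf a$.
\end{lemma}
\begin{proof}
Let $(x,p)$ be any outcome and payment that $a_i^*$ can produce. If $\rho$ is finite, then $p\le\rho\,v_i(x)/\kappa$. So in all cases~\eqref{eq:minorant} gives $u_i(x,p)\ge\kappa\,(v_i(x)/\kappa-p)$. The last factor is the quasilinear utility under $v_i/\kappa$. Taking expectations and applying smoothness to $\mathbf v/\kappa$ yields
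\[
\sum_iu_i(a_i^*,\mathbf a_{-i})\ge\kappa\big(\lambda\,\hOPT(\mathbf v)/\kappa-\mu R(\mathbf a)\big).\qedhere
\]
\end{proof}

This argument loses nothing, whatever the attitude of the players.

\begin{theorem}\label{thm:tight}
Let $\phi$ be an attitude, $1\le\rho<\infty$, $0<\lambda\le1$ and $\mu\ge0$. There is a $(\lambda,\mu)$-smooth mechanism with exposure at most $\rho$, on valuations closed under scaling, that has a mixed Nash equilibrium of two players with attitude $\phi$ in which
\[
\OPT/\SW=\sigma(\phi)\max\{1,\kappa(\phi,\rho)\mu\}/\lambda.
\]
\end{theorem}
\begin{proof}
Write $\sigma=\sigma(\phi)$ and $\kappa=\kappa(\phi,\rho)=\rho/z$. There are two divisible goods. Player $i$ values a share $x_i\in[0,1]$ of good $i$ at $w_ix_i$, where $w_i\ge0$ is arbitrary. The equilibrium will be for $w_1=w_2=1$, where $\OPT=2\sigma$.

If $\kappa\mu\le1$, always give each player the share $\lambda$ for free. This is $(\lambda,0)$-smooth and has welfare $2\lambda$.

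Otherwise, put $r=\lambda/(\kappa\mu)<1$. An action consists of a label in $[0,1)$ and one of the modes \emph{toll}, \emph{cautious} and \emph{bold}. We say that \emph{heads} occurs if the fractional part of the sum of the labels is below $1/\rho$. If either label is uniform and independent of the other, heads has probability $1/\rho$. The rules are as follows.
\begin{itemize}
\item A player in mode toll receives the share $r$ and pays $r$.
\item If her opponent is not in mode toll, a cautious or bold player receives the share $\lambda$ for free.
\item If her opponent is in mode toll, a cautious player receives and pays nothing. A bold player receives the share $\lambda$, and pays $\lambda z$ on heads and nothing otherwise.
\end{itemize}

For smoothness, let player $i$ choose a uniform label, and be bold if $w_i\ge1/\kappa$ and cautious otherwise. She can be charged only when bold, and then $\lambda z\le\rho\lambda w_i$. So the exposure is at most $\rho$. If her opponent is in mode toll, he pays $r$, and her expected quasilinear utility is $\max\{0,\lambda w_i-\lambda/\kappa\}\ge\lambda w_i-\mu r$. If not, her quasilinear utility is $\lambda w_i$. Adding over both players proves $(\lambda,\mu)$-smoothness.

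Now let $w_1=w_2=1$, and let both players choose toll with independent uniform labels. Each has utility $r\phi(1)=0$. Switching to cautious gives $0$. Switching to bold gives $\lambda\big((1-1/\rho)+\phi(z)/\rho\big)=0$. So this is an equilibrium. Its welfare is $2r$, and $\OPT/\SW=\sigma\kappa\mu/\lambda$.
\end{proof}

Capped utilities now show that Main Result~1 is tight for finite $C$ and $\rho$. If one parameter is infinite, let it grow through finite values.

Closure under scaling is necessary whenever $\kappa>1$. Allow only $w_i=1$, set $\lambda=1$ in the rules above, remove the mode toll, and always apply the third rule. Playing bold shows that this mechanism is $(1-1/\kappa,0)$-smooth with exposure at most $\rho$. Yet it is an equilibrium of welfare $0$ for both players to be cautious with uniform labels.

\section{Exact Price of Anarchy for First-Price Auctions (Main Result 2)}\label{sec:fp}
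From now on, $m$ items are sold simultaneously. Player $i$ bids $b_{ij}\ge0$ on item $j$, and each item goes to a highest bidder. The upper bounds hold for any tie-breaking rule. In \emph{first-price} auctions a player pays her winning bids, and in \emph{all-pay} auctions she pays all her bids. We write $\pi^i_j=\max_{k\ne i}b_{kj}$, and $b(S)=\sum_{j\in S}b_j$ for any vector $b$.

Valuations are monotone functions of the player's own bundle, with $v(\emptyset)=0$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$. It is \emph{XOS} if for every $S$ there is a vector $w\ge0$, supported on $S$, with $w(S)=v(S)$ and $w(Y)\le v(Y)$ for all $Y$.

\subsection{One Item and XOS Valuations}
\begin{theorem}\label{thm:xos}
Suppose every type has an XOS valuation and an attitude, which may differ between types. Then the price of anarchy of CCE and BNE of simultaneous first-price auctions is exactly $2$. The lower bound holds for pure equilibria with one item.
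\end{theorem}

We replace the bid density $1/(1-s)$ of~\cite{ST13} by $1/\phi(s)$. The next lemma, proved in Appendix~\ref{app:integral}, shows that this density can be used up to $\sigma(\phi)/2$.

\begin{lemma}\label{lem:integral}
Every attitude satisfies $\int_0^{\sigma(\phi)/2}ds/\phi(s)\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Fix the types, with attitudes $\phi_i$, and write $\sigma_i=\sigma(\phi_i)$. Let $(S_i)_i$ be an allocation maximizing $\sum_i\sigma_iv_i(S_i)$. By~\eqref{eq:sigma}, this sum is at least $\OPT$.

Let $w$ be the XOS vector of $v_i$ for $S_i$. Player $i$ bids $sw$, where $s$ has density $1/\phi_i(s)$ on $[0,\sigma_i/2]$. With the remaining probability she bids zero. If she wins the bundle $Y$, she pays $s\,w(Y)\le s\,v_i(Y)$. Her utility is therefore at least $v_i(Y)\phi_i(s)\ge w(Y)\phi_i(s)$. She wins $j$ whenever $sw_j>\pi_j^i$, so her expected utility is at least
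\[
\sum_{j\in S_i}\int_0^{\sigma_i/2}w_j\,\mathbf 1[sw_j>\pi^i_j]\,ds\ \ge\ \frac{\sigma_i}2v_i(S_i)-\pi^i(S_i).
\]
The sets $S_i$ are disjoint, so $\sum_i\pi^i(S_i)$ is at most the revenue. Theorem~\ref{thm:extension} with $B=\OPT$, $\lambda=1/2$ and $\mu=1$ gives the upper bound.

For the lower bound, take one item and two players with value $1$ and capped utility of slope $L$. It is an equilibrium for both to bid $1$. The welfare is $1$, whereas $\OPT=2-1/L$. Let $L\to\infty$.
\end{proof}

\subsection{Subadditive Valuations}
\begin{theorem}\label{thm:subadditive}
For subadditive valuations and slope at most $C\in[1,\infty]$, the price of anarchy of CCE and BNE of simultaneous first-price auctions is exactly $4-2/C$.
\end{theorem}

We first collect three tools that we will also use for all-pay auctions. Fix a CCE or BNE, a player $i$ and her type. Let $v$ be her valuation, $U_i$ her expected utility given her type, $\pi$ the random vector $\pi^i$, and $\bar\pi=\E[\pi]$. The distribution of $\pi$ does not depend on her type.

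\begin{lemma}\label{lem:sum}
Let $K\ge\alpha\ge0$. If $v(S)\le\alpha U_i+K\bar\pi(S)$ for all players, types and sets $S$, then $\E[\hOPT]\le K\cdot\SW$.
\end{lemma}
\begin{proof}
We have $\bar\pi_j\le\E[\max_kb_{kj}]$, and these bounds sum to at most $R$. For each type profile, apply the hypothesis to the bundles of an optimal allocation. Summing and taking expectations gives $\E[\hOPT]\le\alpha U+KR$.
\end{proof}

\begin{lemma}[Pruning~\cite{BR11,FFGL13}]\label{lem:prune}
For a subadditive $v$, a set $S$ and a vector $b\ge0$, there is $A\subseteq S$ such that $v(S\setminus A)\le b(S\setminus A)$ and $b(W)\le v(W)$ for all $W\subseteq A$.
\end{lemma}
\begin{proof}
Take a maximal $T\subseteq S$ with $v(T)\le b(T)$, and let $A=S\setminus T$. A set $W\subseteq A$ with $v(W)<b(W)$ could be added to $T$.
\end{proof}

\begin{lemma}[after~\cite{FFGL13}]\label{lem:sample}
Let $v$ be subadditive and $S$ any set. In first-price auctions, $v(S)\le2U_i+2\bar\pi(S)$. In all-pay auctions with slope at most $C<\infty$, $v(S)\le2U_i+2C\bar\pi(S)$.
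\end{lemma}
\begin{proof}
Draw an independent copy $\pi'$ of $\pi$, and let $b'_j=\pi'_j+\eta$ for some $\eta>0$. Prune $S$ with respect to $b'$ to obtain $A'$. The player bids $b'$ on $A'$ and zero elsewhere. She wins at least $W'=\{j\in A':\pi'_j\ge\pi_j\}$.

Define $A$ and $W$ in the same way, with $\pi$ and $\pi'$ exchanged. The sets $W$, $W'$, $S\setminus A$ and $S\setminus A'$ cover $S$. By subadditivity and symmetry,
\[
\E[v(W')]\ge v(S)/2-\E[b'(S\setminus A')].
\]
In first-price auctions, pruning ensures that she pays at most the value of what she wins. So her utility is at least $v(W')-b'(A')$. In all-pay auctions, it is at least $v(W')-Cb'(A')$ by~\eqref{eq:slope}. In expectation, this utility is at most $U_i$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
Lemmas~\ref{lem:sum} and~\ref{lem:sample} give $\E[\hOPT]\le2\,\SW$, and~\eqref{eq:compare} gives the upper bound. For $C=1$, tightness is shown in~\cite{CKST16}. We use their valuation for player~1 to treat $1<C<\infty$; the case $C=\infty$ then follows in the limit.

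Fix $\xi\in(0,1)$ and $m\ge2$, and put $w=(2+1/\xi)/m$. Player~1 has value $2$ for the set of all items and value $1$ for every other non-empty set. Her attitude is $\min\{1-\xi s,C(1-s)\}$, and her utility for the empty set is $-p$. Player~2 has value $wC/(C-1)$ for every non-empty set, and capped utility of slope $C$. Ties favor player~1.

Let player~1 bid zero, and let player~2 bid $w$ on one uniformly random item. Then player~2 obtains his highest possible utility, and player~1 obtains $1$. Suppose player~1 instead bids at least $w$ on exactly $k$ items. She always wins these and pays at least $kw$. If $kw\ge2$, her utility is not positive. Otherwise $\xi w(m-k)>1$, and her expected utility is at most
\[
\frac km\cdot2+\Big(1-\frac km\Big)(1-\xi kw)=1+\frac km\big(1-\xi w(m-k)\big)\le1.
\]
So this is a mixed Nash equilibrium. Its welfare tends to $1$ as $m\to\infty$. Selling all items to player~1 at price $2(1-1/C)$ shows $\OPT\ge2(2-1/C-\xi)$. Let $\xi\to0$.
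\end{proof}

\section{Tight Price of Anarchy for All-Pay Auctions (Main Result 3)}
For smooth mechanisms in general, the linear dependence on $C$ in Main Result~1 is unavoidable. All-pay auctions do better by exactly a logarithmic factor.

\subsection{Upper Bound}
\begin{theorem}\label{thm:ap-upper}
Consider simultaneous all-pay auctions with subadditive valuations and slope at most $C<\infty$. For every $q_0\in(0,1]$, the price of anarchy and the value ratio of CCE and BNE are at most
\[
\Big(2-\frac1C\Big)K,\qquad\text{where }K=\frac{(1+2q_0)\,C}{\ln(1+Cq_0)}.
\]
For $q_0=1/\ln C$, this is $(2+o(1))\,C/\ln C$.
\end{theorem}

The idea is to bid so that each item is lost with probability at most $q$. After pruning, the expected amount by which the payment exceeds the value won is at most a $q$-fraction of the total bid. With subadditive valuations, the lost items may still carry much of the value. But their expected competing bids are small, so Lemma~\ref{lem:sample} bounds this value cheaply. The logarithm comes from averaging over $q$.

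\begin{proof}
Fix a player, her type and a set $S$, with notation as in Section~\ref{sec:fp}. For $q\in(0,1)$, let $t_j(q)=\min\{t\ge0:\Pr[\pi_j>t]\le q\}$. Then $\int_0^1t_j(q)\,dq=\bar\pi_j$.

Put $b_j=t_j(q)+\eta$ with $\eta>0$, and prune $S$ with respect to $b$ to obtain $A$. The player bids $b$ on $A$ and zero elsewhere. Define the random sets
\[
D=\{j\in A:\pi_j>t_j(q)\},\qquad W=A\setminus D.
\]
She wins at least $W$ and pays $b(A)$. Since $v(W)\ge b(W)$, her payment exceeds her value by at most $b(D)$. By~\eqref{eq:slope}, her utility is at least $v(W)-b(A)-Cb(D)$. Each item lies in $D$ with probability at most $q$, so the equilibrium condition gives
\[
\E[v(W)]\le U_i+(1+Cq)\,b(A).
\]
Lemma~\ref{lem:sample} holds for every fixed set. Applying it to each realization of $D$, with the deterministic vector $\bar\pi$, gives
\[
\E[v(D)]\le2U_i+2C\,\E[\bar\pi(D)]\le2U_i+2Cq\,\bar\pi(S).
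\]
Finally, $v(S\setminus A)\le b(S\setminus A)$. We add these three bounds, use subadditivity, and let $\eta\to0$:
\[
v(S)-3U_i\le(1+Cq)\sum_{j\in S}t_j(q)+2Cq\,\bar\pi(S).
\]
Dividing by $1+Cq$ and integrating over $q\in(0,q_0)$ yields
\[
\frac{\ln(1+Cq_0)}{C}\,\big(v(S)-3U_i\big)\le(1+2q_0)\,\bar\pi(S).
\]
That is, $v(S)\le3U_i+K\bar\pi(S)$. Since $K\ge(1+2q_0)/q_0\ge3$, Lemma~\ref{lem:sum} gives $\E[\hOPT]\le K\cdot\SW$. Now apply~\eqref{eq:compare}.
\end{proof}

\subsection{Lower Bound}
\begin{theorem}\label{thm:ap-lower}
The single-item all-pay auction with two players and concave utilities of slope at most $C$ has a BNE with $\E[\OPT]/\SW\ge(2-o(1))\,C/\ln C$. It also has a BNE with value ratio at least $(1-o(1))\,C/\ln C$.
\end{theorem}

As in~\cite{KK18}, rare high bids deter a valuable player. Here, the deterring bids have the heavy tail $1/(1+Cb)$, which is the cheapest one that suffices. The valuable player in turn bids just enough to make these bids best responses.

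\begin{proof}
Let $C\ge5$ and $0<\gamma\le1/C$. For $b\in[0,1]$, define
\[
G(b)=\gamma+(1-\gamma)b,\qquad Q_1(b)=\frac{\gamma(1-b)}{G(b)},\qquad Q_2(b)=\min\Big\{\frac1{1+Cb},\,1-b\Big\}.
\]
Both $Q_1$ and $Q_2$ decrease continuously from $1$ to $0$, and we extend them by zero for $b>1$.

Player~1 has value $1$ and capped utility of slope $C$. Her bid $b_1$ is random, with $\Pr[b_1>b]=Q_1(b)$. Player~2 has a type $t\in[0,1]$ with $\Pr[t>b]=Q_2(b)$, and he bids $t$. Put
\[
c_t=\gamma+\frac t{C-1},\qquad w_t=t+c_t,\qquad L_t=\frac{w_t}{c_t}\in[1,C].
\]
Type $t$ has value $w_t$ and capped utility of slope $L_t$. Both bid distributions are atomless, so ties do not matter.

\begin{claim}
These strategies form a BNE, in which player~1 has utility $0$.
\end{claim}
\begin{proof}
A bid $b\le1$ gives player~1 the utility $(1-Q_2(b))\min\{1,C(1-b)\}-Q_2(b)\,Cb$. We have $Q_2(b)=1/(1+Cb)$ for $b\le1-1/C$, and $Q_2(b)=1-b$ for $1-1/C\le b\le1$. In both ranges the utility is $0$. Bids above $1$ give negative utility.

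A bid $b$ gives type $t$ of player~2 the utility $L_t\,g(b)$, where $g$ is the continuous function
\[
g(b)=\begin{cases}c_t-(c_t+b)\,Q_1(b)&\text{if }b\le t,\\ w_t-b-w_t\,Q_1(b)&\text{if }b\ge t.\end{cases}
\]
On $(0,1)$ we have $Q_1'=-\gamma/G^2$. For $0<b<t$, the inequality $c_t+b\ge G(b)$ gives
\[
g'(b)=\frac{\gamma\,\big(c_t+b-(1-b)G(b)\big)}{G(b)^2}\ge0.
\]
For $t<b<1$, we have $g'(b)=-1+\gamma w_t/G(b)^2$. This is at most $0$, because $2(1-\gamma)\ge C/(C-1)$ implies
\[
G(b)^2\ge G(t)^2\ge\gamma\big(\gamma+2(1-\gamma)t\big)\ge\gamma w_t.
\]
For $b>1$, we have $g'(b)=-1$. So $b=t$ is a best response.
\end{proof}

\begin{claim}
For $\gamma=1/(C\ln C)$, the welfare is at most $(\ln C+O(\ln\ln C))/C$.
\end{claim}
\begin{proof}
Since $Q_1(b)\le\gamma/(\gamma+b)$, the expected payments satisfy
\[
\E[b_1]\le\gamma\ln(1+1/\gamma)=O(1/C),\qquad\E[t]\le\frac{\ln(1+C)}C.
\]
It remains to bound the utility $w_t\,g(t)/c_t$ of player~2. From $w_t\ge G(t)$ we get $g(t)\le c_t-\gamma(1-t)\le2t/(C-1)$. Also $g(t)\le c_t$ and $c_t\ge\gamma$. So with $s=(C-1)\gamma/2$, his utility is at most $w_t\min\{1,t/s\}$. Using $w_t\le\gamma+2t$ and $Q_2(b)\le1/(Cb)$, its expectation is at most
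\[
\gamma+2\int_0^s\frac{2b}s\,Q_2(b)\,db+2\int_s^1Q_2(b)\,db\le\gamma+\frac{4+2\ln(1/s)}C=O\Big(\frac{\ln\ln C}C\Big).\qedhere
\]
\end{proof}

Selling to player~1 at price $1-1/C$ shows $\OPT\ge2-1/C$, which proves the first statement.

For the second, take $\gamma=C^{-3}$. Player~1 wins only if $b_1>C^{-2}$ or $t\le C^{-2}$, and each of these events has probability at most $1/C$. Hence $V\le2/C+\E[w_t]\le(1+o(1))\ln C/C$, while $\hOPT\ge1$.
\end{proof}

Thus the price of anarchy is determined up to a factor of $1+o(1)$, and the value ratio up to a factor of $2+o(1)$. We do not determine their exact values for fixed $C$.

\section{Unnormalized Utilities}\label{sec:unnormalized}
In the textbook model, $u_i(x,p)=h_i(v_i(x)-p)$ for a concave increasing function $h_i$ with $h_i(0)=0$. Without normalization, utilities of different players cannot be compared, but the value ratio remains meaningful. Suppose that the slopes of each $h_i$ vary by a factor of at most $C<\infty$. Rescaling $h_i$ does not affect behavior, so we may assume that they lie in $[1,C]$.

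\begin{proposition}
In this model, let $\kappa$ be given by~\eqref{eq:kappa}. Every $(\lambda,\mu)$-smooth mechanism with exposure at most $\rho$, on valuations closed under division by $\kappa$, has value ratio at most $\max\{C,\kappa\mu\}/\lambda$ in CE and BNE.
\end{proposition}
\begin{proof}
Inequality~\eqref{eq:slope} still holds, and it is all that the proof of~\eqref{eq:minorant} used. So Lemma~\ref{lem:scale} and Theorem~\ref{thm:extension} give $U+\kappa\mu R\ge\lambda\E[\hOPT]$.

Let $Y$ be the random quasilinear utility of some type. By Jensen's inequality, $0\le\E[h_i(Y)]\le h_i(\E[Y])$. Hence $\E[Y]\ge0$ and $\E[h_i(Y)]\le C\,\E[Y]$. Summing gives $0\le U\le C(V-R)$. Therefore
\[
\max\{C,\kappa\mu\}\,V\ge C(V-R)+\kappa\mu R\ge\lambda\E[\hOPT].\qedhere
\]
\end{proof}

Here, linear dependence on $C$ is necessary even without payments. Let a player choose between the share $1/(C+1)$ of a divisible good and a fair coin flip for the whole good. This is $(1/2,0)$-smooth. Suppose her value is $1$, and $h$ has slope $C$ up to $1/(C+1)$ and slope $1$ afterwards. Then both options give her utility $C/(C+1)$, and choosing the share has value ratio $C+1$.

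\appendix
\section{Proof of Theorem~\ref{thm:extension}}\label{app:extension}
For a CE, apply the equilibrium condition to the map $a_i\mapsto a_i^*(\boldsymbol\theta,a_i)$ and sum over the players. The same works for a CCE if the map is constant.

For a BNE $\mathbf s$, let player $i$ draw an independent type profile $\boldsymbol\zeta$ and an action $a_i'\sim s_i(\zeta_i)$, and then play $a_i^*((\theta_i,\boldsymbol\zeta_{-i}),a_i')$. Types are independent, so we may exchange $\theta_i$ and $\zeta_i$. The expected utility of this deviation therefore equals the expectation of $u_i(a_i^*(\boldsymbol\zeta,a_i),\mathbf a_{-i})$, evaluated for type $\zeta_i$, with $\mathbf a\sim\mathbf s(\boldsymbol\theta)$. Summing over $i$ gives $U\ge\lambda\E[B]-\mu R$.

The bound on $\SW$ follows from $U,R\ge0$.\qed

\section{Proof of Lemma~\ref{lem:integral}}\label{app:integral}
Write $\sigma=\sigma(\phi)$. Since $\phi(s)+s\le1$ for $s\ge1$, the maximum defining $\sigma$ is attained at some $t\in[0,1)$. Put $\alpha=1-\phi(t)\in[0,1)$, $\beta=1-t$ and $\delta=\alpha+\beta=2-\sigma\in(0,1]$. Then $\sigma/2=1-\delta/2$.

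Suppose first that $\alpha\ge\beta$, so that $t\ge\sigma/2$. We have $\delta t=\delta-\delta\beta\ge\alpha$. By concavity, $\phi(s)\ge1-\alpha s/t\ge1-\delta s$ on $[0,t]$. Using $e^{-\delta}\le1-\delta+\delta^2/2$, we get
\[
\int_0^{\sigma/2}\frac{ds}{\phi(s)}\le-\frac1\delta\ln\Big(1-\delta+\frac{\delta^2}2\Big)\le1.
\]

Now suppose that $\alpha<\beta$, so that $t<\sigma/2$. The function $1/\phi$ is convex on $[0,1)$, and the trapezoid bound gives
\[
\int_0^t\frac{ds}{\phi(s)}\le\frac{1-\beta}2\Big(1+\frac1{1-\alpha}\Big)=1-\beta+\frac{\alpha(1-\beta)}{2(1-\alpha)}.
\]
On $[t,1]$, concavity gives $\phi(s)\ge(1-\alpha)(1-s)/\beta$. Using $\ln y\le y-1$ and $\beta\le\delta$, we get
\[
\int_t^{\sigma/2}\frac{ds}{\phi(s)}\le\frac\beta{1-\alpha}\ln\frac{2\beta}\delta\le\frac\beta{1-\alpha}\cdot\frac{\beta-\alpha}\delta\le\frac{\beta-\alpha}{1-\alpha}=\beta-\frac{\alpha(1-\beta)}{1-\alpha}.
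\]
The two bounds add up to at most $1$.\qed

\end{document}
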